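\documentclass[twoside,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title[Maximal Left Ideals in Beurling Algebras]{A Short Proof of White's Theorem on Maximal Left Ideals in Beurling Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
White proved that every Beurling algebra $\ell^1(G,\omega)$ on an infinite virtually soluble or virtually free group has a maximal left ideal of finite codimension that is not finitely generated. We give a short, self-contained proof, which examines one shift operator at a boundary point of its spectrum. It uses neither the commutative case of the Dales--\.Zelazko conjecture nor the structure theory of finite-dimensional algebras, and it bounds the codimension of the ideal. We also give short proofs of White's two complementary theorems on exponential weights.
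\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proofs of some theorems of White \cite{W} on finite generation of left ideals in the Beurling algebras $\ell^1(G,\omega)$ of a discrete group $G$. The only analysis that we need is the open mapping theorem and the first properties of the spectrum of an operator.

Grauert and Remmert \cite{GR} showed that a commutative Noetherian Banach algebra has finite dimension, and Sinclair and Tullo \cite{ST} removed the assumption of commutativity. Dales and \.Zelazko \cite{DZ} proposed that it is enough to test the maximal left ideals.

\begin{conjecture}[Dales--\.Zelazko]
If all the maximal left ideals of a unital Banach algebra are finitely generated, then the algebra is finite dimensional.
\end{conjecture}

This has been verified for commutative algebras \cite{FT,DZ}, for C*-algebras \cite{BK}, and for group algebras with trivial or suitably restricted weights \cite{W1}, among other classes. The main theorem of \cite{W} allows every weight.

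\begin{theorem}[White]\label{main}
Suppose that the infinite group $G$ is virtually soluble or virtually free. Then, for every weight $\omega$ on $G$, some maximal left ideal of $\ell^1(G,\omega)$ has finite codimension and is not finitely generated. Consequently the Dales--\.Zelazko conjecture is true for $\ell^1(G,\omega)$.
\end{theorem}

The proof in \cite{W}, which is the only earlier one that we know, starts from the commutative case of the conjecture. That case is derived in \cite{DZ} from Zorn's lemma and the theorem on Noetherian Banach algebras. It supplies an ideal in the Beurling algebra of an abelian quotient of a normal subgroup of finite index. This ideal is pulled back to the subgroup, induced up to $G$, and then shrunk to a two-sided ideal, and one checks at each stage that finite generation still fails. Finally, a maximal left ideal is obtained from \cite[Lemma 2.9]{DZ}, the last in a chain of five lemmas that uses Wedderburn's structure theorem and principal theorem.

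Our argument needs none of these steps. Suppose that the conclusion of Theorem \ref{main} is false. An elementary lemma then shows that a left ideal is closed as soon as its closure has finite codimension, and also that $G$ is finitely generated. Hence some subgroup of finite index maps onto $\Z$, with kernel $N$, say. Translation by a generator of $\Z$ gives a shift operator $T$ on a space of summable functions on $G/N$. A shift has no summable eigenvectors, and the lemma forces $T-\lambda$ to have closed range. This is impossible when $\lambda$ lies on the boundary of the spectrum of $T$. The same argument bounds the codimension of the ideal by the index of the subgroup (Proposition \ref{prop}).

Playing closedness of ideals against the boundary of a spectrum is a classical idea from the study of Noetherian Banach algebras. The lemma is also assembled from known arguments, which are credited where it is stated. What we add is the application of this idea directly to the shift on $G/N$.

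White also showed that the conclusion of Theorem \ref{main} can fail for other groups. In the next two statements $G$ has a finite symmetric generating set $X$, and $\omega(t)=2^{|t|_X}$.

\begin{theorem}[White]\label{simple}
If $G$ is infinite and simple, then the augmentation ideal of $\ell^1(G,\omega)$ is finitely generated, and no other proper left ideal has finite codimension.
\end{theorem}

\begin{theorem}[White]\label{justinf}
If $G$ is just infinite and residually finite, but not linear, then in $\ell^1(G,\omega)$:
\begin{enumerate}
\item[\rm (i)] only $0$ belongs to every maximal left ideal of finite codimension;
\item[\rm (ii)] all left ideals of finite codimension are finitely generated.
\end{enumerate}
\end{theorem}

In \cite{W} the main work for Theorem \ref{justinf} consists of an analysis of cancellation in free groups, a norm estimate on their subgroups, and a transfer to quotients \cite[Lemmas 3.4--3.6]{W}. We replace these three lemmas by one telescoping sum in $G$ itself (Lemma \ref{telescope}), which also gives Theorem \ref{simple}. This part of the note is independent of the proof of Theorem \ref{main}.

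\section{Notation and Terminology}

All spaces are complex. Finite generation is meant algebraically: a left ideal of a unital algebra $A$ is \emph{finitely generated} if it equals $Aa_1+\cdots+Aa_m$ for some $a_1,\ldots,a_m\in A$.

Let $G$ be a group with identity $e$. A \emph{weight} is a submultiplicative function $\omega\colon G\to[1,\infty)$ with $\omega(e)=1$. The \emph{Beurling algebra} $\ell^1(G,\omega)$ consists of the functions $f\colon G\to\C$ with $\|f\|=\sum_t|f(t)|\omega(t)<\infty$, under the convolution product $*$. The point masses $\delta_t$ span a dense subspace.

For any subgroup $K$ of $G$, let $G/K$ be the set of left cosets, and define
$$q_K\colon \ell^1(G,\omega)\to\ell^1(G/K),\qquad (q_Kf)(tK)=\sum_{u\in tK}f(u).$$
This map is bounded because $\omega\geq1$. Its kernel $J(K)$ is proper, closed and invariant under left translations, so it is a left ideal. Note that
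\begin{equation}\label{coset}
\delta_t-\delta_u\in J(K)\iff tK=uK.
\end{equation}
If $K$ has finite index, then $J(K)$ has codimension $[G:K]$. The ideal $J(G)$ is the \emph{augmentation ideal}.

We write $H'$ for the commutator subgroup of $H$, and $|t|_X$ for word length over a generating set $X$. A group is \emph{linear} if it has a faithful finite-dimensional representation over some field. An infinite group is \emph{just infinite} if every non-trivial normal subgroup has finite index.

We use two textbook facts about bounded operators on Banach spaces, and recall their proofs.

\begin{enumerate}
\item[(A)] \emph{The surjections from one Banach space to another form a norm-open set.} If $T$ is onto, the open mapping theorem gives $C>0$ such that each $y$ equals $Tx$ for some $x$ with $\|x\|\le C\|y\|$. If $\|S-T\|\le 1/(2C)$, then $\|y-Sx\|\le\|y\|/2$. Iterating and summing shows that $S$ is onto.

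\item[(B)] \emph{If $\lambda$ is a boundary point of the spectrum $\sigma(T)$, then $T-\lambda$ is not an injection with closed range.} Otherwise there is $c>0$ with $\|(T-\lambda)x\|\ge c\|x\|$ for all $x$. Take $\mu\notin\sigma(T)$ with $|\lambda-\mu|<c/2$. Then $\|(T-\mu)^{-1}\|\le 2/c$, so a Neumann series inverts $T-\lambda$, although $\lambda\in\sigma(T)$.
\end{enumerate}

\section{The Proofs}

We start with the one lemma needed for Theorem \ref{main}. The first half of its proof is the calculation behind Cohen's theorem on prime ideals \cite{C}; for one-sided versions see \cite{R} and \cite[Section 2]{DZ}. The second half is an observation from \cite{GR} and \cite[Lemma 1]{ST}, proved as in \cite[Lemma 2.1]{W1}.

\begin{lemma}\label{closed}
Let $A$ be a unital Banach algebra, let $n\in\N$, and suppose that every maximal left ideal of codimension at most $n$ is finitely generated. If $L$ is a left ideal whose closure has codimension at most $n$, then $L$ is closed and finitely generated.
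\end{lemma}

\begin{proof}
We first show, by induction on the codimension, that every left ideal $I$ of codimension at most $n$ is finitely generated. This is clear for $I=A$. Otherwise choose $a\in A$ such that $(I+Aa)/I$ is a simple submodule of $A/I$, and put $M=\{x\in A: xa\in I\}$. Since $A/M\cong(I+Aa)/I$, the left ideal $M$ is maximal of codimension at most $n$, so it is finitely generated. By induction $I+Aa$ is finitely generated, so $I+Aa=I_0+Aa$ for some finitely generated left ideal $I_0\subset I$. If $b\in I_0$ and $b+xa\in I$, then $x\in M$. Hence $I=I_0+Ma$, which is finitely generated.

In particular $\overline L=Aa_1+\cdots+Aa_m$ for some $a_i\in\overline L$. By (A), the surjection $A^m\to\overline L$ given by $(x_i)\mapsto\sum_i x_ia_i$ remains surjective when the $a_i$ are replaced by sufficiently close elements of $L$. Thus $\overline L=L$.
\end{proof}

Theorem \ref{main} is a consequence of the next result, which is \cite[Proposition 3.3]{W} with a bound on the codimension. The reduction to finitely generated groups in the proof goes back to \cite[Section 3]{W1}.

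\begin{proposition}\label{prop}
Let $H$ be a subgroup of finite index $n$ in a group $G$, and suppose that $H/H'$ is infinite. Then, for every weight $\omega$ on $G$, the algebra $A=\ell^1(G,\omega)$ has a maximal left ideal of codimension at most $n$ that is not finitely generated.
\end{proposition}

\begin{proof}
Suppose not, so that Lemma \ref{closed} applies to $A$.

The left ideal generated by all the elements $\delta_t-\delta_e$ is dense in $J(G)$, which has codimension $1$. By the lemma it is finitely generated, and so it is generated by the $\delta_t-\delta_e$ with $t$ in some finite set $F$. It is then contained in $J(\langle F\rangle)$, and \eqref{coset} gives $G=\langle F\rangle$. Since $H$ has finite index, it too is finitely generated. Thus $H/H'$ is an infinite, finitely generated abelian group, and there is a homomorphism from $H$ onto $\Z$. Let $N$ be its kernel, and let $s\in H$ map to $1$.

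As $s$ normalises $N$, we have
\begin{equation}\label{shift}
q_N(f*\delta_{s^k})(tN)=(q_Nf)(ts^{-k}N)\qquad(f\in A,\ t\in G,\ k\in\Z).
\end{equation}
Hence $f\mapsto f*\delta_s$ induces a bounded invertible operator $T$ on the non-zero Banach space $A/J(N)$. Let $\lambda$ be a boundary point of the non-empty compact set $\sigma(T)$, and note that $\lambda\ne0$. We contradict (B) by proving the following two claims.

\emph{The operator $T-\lambda$ is injective.} Let $f+J(N)$ lie in its kernel, and put $g=q_Nf$. By \eqref{shift},
$$g(ts^{-k}N)=\lambda^kg(tN)\qquad(t\in G,\ k\in\Z).$$
For fixed $t$ the cosets $ts^{-k}N$ are distinct. Since $g$ is summable and $\sum_{k\in\Z}|\lambda|^k=\infty$, we must have $g=0$, that is, $f\in J(N)$.

\emph{The operator $T-\lambda$ has closed range.} Its range is $L/J(N)$, where $L$ is the left ideal
$$L=J(N)+A*(\delta_s-\lambda\delta_e).$$
Let $t_1,\ldots,t_n$ represent the left cosets of $H$. Every element of $G$ has the form $t_is^ku$ with $k\in\Z$ and $u\in N$. Since $\delta_{ts}-\lambda\delta_t\in L$ for all $t\in G$, we have
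$$\delta_{t_is^ku}\equiv\delta_{t_is^k}\equiv\lambda^k\delta_{t_i}\pmod L.$$
Thus the images of $\delta_{t_1},\ldots,\delta_{t_n}$ span a dense subspace of $A/\overline L$, and so $\dim A/\overline L\le n$. By Lemma \ref{closed}, $L$ is closed, and hence so is $L/J(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop}, it suffices to find a subgroup $H$ of finite index with $H/H'$ infinite. If $G$ has a free subgroup of finite index, then that subgroup is non-trivial and will serve. If $G$ has a soluble subgroup of finite index, take for $H$ the last term of its derived series that has finite index in $G$. Such a term exists because the trivial subgroup has infinite index.
\end{proof}

We turn to exponential weights. The first assertion below corresponds to \cite[Lemma 3.6]{W}. We prove it by combining Schreier's classical rewriting of words with the geometric series estimate used in \cite{W1,W}.

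\begin{lemma}\label{telescope}
Let $G$ have a finite symmetric generating set $X$, put $\omega(t)=2^{|t|_X}$ and $A=\ell^1(G,\omega)$, and let $H$ be a subgroup of finite index. Then finitely many of the elements $\delta_h-\delta_e$ $(h\in H)$ generate the left ideal $J(H)$. Moreover, if $I$ is a left ideal such that $H$ acts trivially on $A/I$, then $I$ contains $J(H)$ and is finitely generated.
\end{lemma}

\begin{proof}
Choose a set $R$ of left coset representatives for $H$ with $e\in R$, and let $\bar t\in R$ represent $tH$. Consider the finite set
$$D=\{\delta_{xr}-\delta_{\overline{xr}}: x\in X,\ r\in R\}\subset J(H).$$
Given $t\in G$, write $t=x_1\cdots x_m$ with $x_j\in X$ and $m=|t|_X$, and put $r_j=\overline{x_{j+1}\cdots x_m}$. Then $r_0=\bar t$, $r_m=e$ and $r_{j-1}=\overline{x_jr_j}$, and we have the telescoping sum
$$\delta_t-\delta_{\bar t}=\sum_{j=1}^m\delta_{x_1\cdots x_{j-1}}*(\delta_{x_jr_j}-\delta_{r_{j-1}}).$$
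Each bracket belongs to $D$, and the norms of the coefficients sum to at most $\sum_{j=1}^m2^{j-1}<\omega(t)$. Collecting terms gives $\delta_t-\delta_{\bar t}=\sum_{d\in D}g_{t,d}*d$ with $\|g_{t,d}\|\le\omega(t)$. If $f\in J(H)$, then $\sum_tf(t)\delta_{\bar t}=0$, so
$$f=\sum_{t\in G}f(t)(\delta_t-\delta_{\bar t})=\sum_{d\in D}\Big(\sum_{t\in G}f(t)g_{t,d}\Big)*d,$$
with all series converging absolutely in $A$. Hence $D$ generates $J(H)$. The first assertion follows, because $\delta_{xr}-\delta_{\overline{xr}}=\delta_{\overline{xr}}*(\delta_h-\delta_e)$ with $h=(\overline{xr})^{-1}xr\in H$.

If $H$ acts trivially on $A/I$, then $\delta_h-\delta_e\in I$ for all $h\in H$, so $J(H)\subset I$. As $I/J(H)$ is finite dimensional, $I$ is finitely generated.
\end{proof}

The remaining deductions follow \cite{W}. We keep the notation $A=\ell^1(G,\omega)$.

\begin{proof}[Proof of Theorem \ref{simple}]
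By Lemma \ref{telescope}, $J(G)$ is finitely generated. Let $I$ be a proper left ideal of finite codimension. Malcev's theorem \cite{M} states that finitely generated linear groups are residually finite. An infinite simple group is not residually finite, so $G$ does not act faithfully on $A/I$, and by simplicity it acts trivially. The lemma gives $J(G)\subset I$, and therefore $I=J(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{justinf}]
(i) Let $f\in A$ and $t\in G$ satisfy $f(t)\ne0$. Choose a finite set $F\ni t$ with $\sum_{u\notin F}|f(u)|<|f(t)|$. Residual finiteness gives a normal subgroup $H$ of finite index with $tH\cap F=\{t\}$, and then $(q_Hf)(tH)\neq0$. The map $q_H$ is an algebra homomorphism onto $\C[G/H]$, which is semisimple by Maschke's theorem. So some maximal left ideal of $\C[G/H]$ omits $q_Hf$. Its preimage is a maximal left ideal of $A$ that has finite codimension and omits $f$.

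(ii) Let $I$ be a left ideal of finite codimension. The kernel of the action of $G$ on $A/I$ is non-trivial because $G$ is not linear, so it has finite index because $G$ is just infinite. Now apply Lemma \ref{telescope}.
\end{proof}

\textit{Remark.}
The bound in Proposition \ref{prop} can be attained with $n>1$. Let $G$ be the infinite dihedral group, with $\omega(t)=2^{|t|_X}$. As $G$ contains $\Z$ with index $2$, the proposition gives a maximal left ideal of codimension at most $2$ that is not finitely generated. Its codimension is exactly $2$: if $I$ is a left ideal of codimension $1$, then the finite-index subgroup $G'$ acts trivially on $A/I$, so $I$ is finitely generated by Lemma \ref{telescope}.

\end{document}
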